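\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bF{\mathbb{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\frH{\mathfrak{H}}
\newcommand\Hz{\mathring{\mathfrak{H}}}
\newcommand\ep{\varepsilon}
\newcommand\dv{\operatorname{div}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{A weighted $L_p$-theory for kinetic Fokker--Planck equations with BMO coefficients and absorbing boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
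\maketitle

\begin{abstract}
We prove Calder\'on--Zygmund estimates up to the boundary for kinetic Fokker--Planck equations with the absorbing (zero inflow) condition. The leading coefficients are VMO or have small BMO. The weights are powers $\rho^\theta$ of the kinetic distance to the grazing set. On a half space the problem is well posed for $3p/2-4<\theta<9p/2-4$, and this range is sharp. Without weights it gives $1<p<8/3$ in non-divergence form and $8/7<p<8$ in divergence form. The same estimates hold locally on $C^{1,\alpha}$ domains with $\alpha>1/2$.
\end{abstract}

\section{Introduction}

Let $\cO\subset\bR^d$ be a half space or a bounded domain, with inward normal $n$. We study the problem
\begin{equation}\label{eq}
\begin{gathered}
u_t+v\cdot\nabla_xu-a^{ij}u_{v^iv^j}+b^iu_{v^i}+(c+\lambda)u=f
\quad\text{in }\Sigma:=\bR\times\cO\times\bR^d,\\
u(t,x,v)=0\quad\text{if }x\in\partial\cO\text{ and }v\cdot n(x)>0,
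\end{gathered}
\end{equation}
and its divergence form counterpart, with $(a^{ij}u_{v^j})_{v^i}$ in place of $a^{ij}u_{v^iv^j}$. The coefficients depend on $(t,x,v)$, and the $a^{ij}$ have small mean oscillation on small kinetic cylinders. Nothing is prescribed where $v\cdot n<0$. The two parts of the boundary meet along the grazing set $\{x\in\partial\cO,\ v\cdot n=0\}$, where solutions are singular even if all data are smooth. The question is for which $p$ the estimate of $u_{vv}$ in $L_p$ survives up to the boundary, and what replaces it for the other $p$.

For $\cO=\{x^1>0\}$ put $\rho=\min\{(x^1)^{1/3}+|v^1|,1\}$. We show that if $1<p<\infty$, $\lambda$ is large and
\begin{equation}\label{range}
\tfrac32p-4<\theta<\tfrac92p-4,
\end{equation}
then \eqref{eq} has a unique solution satisfying
\begin{equation}\label{intro}
\int_\Sigma\big(|\rho^{-2}u|^p+|\rho^{-1}u_v|^p+|u_{vv}|^p+|u_t+v\cdot\nabla_xu|^p\big)\rho^\theta\,dtdxdv
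\le N\int_\Sigma|f|^p\rho^\theta\,dtdxdv.
\end{equation}
For every other $\theta$ this fails already when $a^{ij}=\delta^{ij}$. One can take $\theta=0$ exactly when $p<8/3$. In divergence form, with $f=\dv_vF$, we get $\|u_v\|_{L_p}\le N\|F\|_{L_p}$ for $8/7<p<8$. On bounded $C^{1,\alpha}$ domains, $\alpha>1/2$, we obtain the same regularity on bounded subsets of the phase space.

Away from the boundary the theory is well developed. Interior estimates with VMO coefficients were proved in \cite{BCM} (non-divergence form) and \cite{MP} (divergence form). Dong and Yastrzhembskiy \cite{DY1,DY2} used sharp functions to obtain solvability in the whole space for all $p\in(1,\infty)$. Dong, Guo and Yastrzhembskiy \cite{DGY} treated specular reflection by a mirror extension, which is not available for \eqref{eq}.

For the absorbing condition, an $L_2$-theory in one dimension with constant coefficients goes back to Pagani \cite{Pa}; see also \cite{DMR}. Later work has mainly concerned pointwise regularity. H\"older estimates were proved in \cite{HJV,HJJ} for constant coefficients and in \cite{Si,Z1} for measurable coefficients in divergence form. Higher regularity away from the grazing set is studied in \cite{RW}. The precise behavior near that set, governed by the exponent $1/2$, is obtained for regular coefficients in \cite{HLW,Z2,KW}. To our knowledge, estimates of the form \eqref{intro} with $p\ne2$ have not been proved before, even for constant coefficients.

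Our method comes from the work of Kim and Lee \cite{KL} on parabolic equations. They showed that a weighted estimate needs small mean oscillation only on boxes whose size is a bounded multiple of their distance to the boundary. The estimates on these boxes are joined by a partition of unity that varies slowly in the logarithm of the distance (Lemmas 5.4--5.7 of \cite{KL}; the partition originates in \cite{KK}).

To use this idea for \eqref{eq}, we first move the boundary. A particle that has left $\{x^1>0\}$ cannot return without meeting the slit $\{x^1\le0,\ v^1=0\}$. (Zeros of the velocity play a similar role in Sinai's study \cite{Sin} of integrated random walks.) We therefore solve an equation on the whole complement of the slit, with a large potential outside $\Sigma$, and prove that its solution has zero inflow. All boxes are then interior ones, and the wall appears only as a jump of the potential. On a box, a curved wall differs from a flat one on a set of small measure, so it can be treated like the oscillation of $a^{ij}$. In particular we never straighten the boundary, which for a kinetic equation would require $C^{1,1}$ regularity. The range \eqref{range} lies between two singular exponents, as in Kondrat'ev's theory \cite{Ko}. We reach it with positive supersolutions, a device used for the Laplacian in \cite{Se}.

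Section \ref{s2} introduces the spaces and the partitions of unity. Section \ref{s3} contains the local estimates. Constant coefficients are treated in Section \ref{s4}, and BMO coefficients in Section \ref{s5}. The main results are stated and proved in Sections \ref{s6} and \ref{s7}.

Our notation is as follows. We write $z=(t,x,v)\in\bR^{1+2d}$, $Y=\partial_t+v\cdot\nabla_x$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. The operators $D$, $\dv$ and $\Delta$ act in $v$ only, and $I_E$ is the indicator of $E$. Set
$$
z_0\circ z=(t_0+t,\ x_0+x+tv_0,\ v_0+v),\qquad
Q_s(z_0)=z_0\circ\{|t|<s^2,\ |x|<s^3,\ |v|<s\}.
$$
The volume of $Q_s(z_0)$ is $N(d)s^{4d+2}$. If $z\in Q_s(z_0)$, then $z_0\in Q_{2s}(z)$ and $Q_s(z)\subset Q_{2s}(z_0)$. The translations $z\mapsto z_0\circ z$ commute with $Y$ and $D$, and we mollify by averaging over them. Scaling means $z\mapsto(s^2t,s^3x,sv)$. Unless stated otherwise, $N$ depends only on $d,p,\theta$ and the constants $K,K_0,\alpha$ below, and $A\sim B$ means $N^{-1}B\le A\le NB$.

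\section{Preliminaries: weighted Sobolev spaces on the slit phase space}\label{s2}

Throughout, $1<p<\infty$ and the following assumption holds.

\begin{assumption}\label{dom}
We have $\cO=\{\psi>0\}$, and one of two cases occurs.

(H) $\psi(x)=x^1$. We then put $h\equiv1$ and $\alpha=K_0=1$.

(D) $\cO$ is a bounded $C^{1,\alpha}$ domain, $1/2<\alpha\le1$, and $\psi$ is a $C^{1,\alpha}$ defining function on $\bR^d$, negative outside $\bar\cO$. For some $K_0\ge1$ we have $|\nabla\psi|\le K_0$, $[\nabla\psi]_{C^\alpha}\le K_0$, and $|\nabla\psi|\ge1/K_0$ on $\{0\le\psi\le1/K_0\}$. We then put $h(v)=\langle v\rangle^{-(1+\alpha)/(2\alpha-1)}$.
\end{assumption}

Define
$$
\nu=Y\psi=v\cdot\nabla\psi,\qquad r=\psi_+^{1/3}+|\nu|,\qquad \rho=\min\{r,h\},
$$
$$
\Omega=\{\rho>0\},\qquad \Omega_{\rm in}=\{\psi<0,\ \nu>0\},\qquad \Omega_+=\Sigma\cup\{\nu>0\}.
$$
Thus $\Omega$ is the complement of the slit $\{\psi\le0,\ \nu=0\}$. Its open subset $\Omega_+$ consists of $\Sigma$, the incoming boundary and $\Omega_{\rm in}$.

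\begin{assumption}[$\gamma$]\label{coef}
The coefficients are measurable on $\bR^{1+2d}$, the matrix $a$ is symmetric with eigenvalues in $[K^{-1},K]$, and $|b|+|c|\le K$. There is $R_0\in(0,1]$ such that
$$
\fint_{Q_s(z)}|a-(a)_{Q_s(z)}|\le\gamma\qquad\text{for all $z$ and all }s\le R_0,
$$
where $(a)_Q$ is the average over $Q$. We call $a$ VMO if such an $R_0$ exists for every $\gamma>0$.
\end{assumption}

We treat both forms of the equation at once, using an index $\ell\in\{1,2\}$. Let
$$
P^0u=\begin{cases}Yu-a^{ij}u_{v^iv^j},&\ell=2,\\ Yu-\dv(aDu),&\ell=1,\end{cases}
\qquad Pu=P^0u+b\cdot Du+cu.
$$
Right-hand sides are written as $\dv F+g$, \emph{with the convention that all terms under $\dv$ are zero when $\ell=2$}. For smooth $\zeta$ we have $\zeta\dv F=\dv(\zeta F)-F\cdot D\zeta$ and
\begin{equation}\label{comm}
\begin{gathered}
P^0(\zeta u)-\zeta P^0u=\dv F'+g',\\
|F'|\le N|D\zeta||u|,\qquad |g'|\le N|D\zeta||Du|+N(|Y\zeta|+|D^2\zeta|)|u|.
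\end{gathered}
\end{equation}

\begin{definition}
For an open set $E\subset\Omega$ let $L_{p,\theta}(E)=L_p(E,\rho^\theta dz)$, with norm $\|\cdot\|_{p,\theta}$. Let $\bF^\ell_{p,\theta}(E)$ be the space of distributions $f=\dv F+g$ on $E$, normed by the infimum of $\|\rho^{-1}F\|_{p,\theta}+\|g\|_{p,\theta}$. In particular $\bF^2_{p,\theta}=L_{p,\theta}$. Put
$$
\cN u=\sum_{j=0}^\ell\rho^{j-2}|D^ju|,
$$
and let $\frH^\ell_{p,\theta}(E)$ be the Banach space with norm $\|\cN u\|_{p,\theta}+\|Yu\|_{\bF^\ell_{p,\theta}}$.
\end{definition}

Since $\rho\le1$, these spaces increase with $\theta$. Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $f=\dv F+g$ on $\Sigma$ we set $I_\Sigma f=\dv(I_\Sigma F)+I_\Sigma g$ on $\Omega$. This is the limit of $\chi(\psi/\ep)f$, because $\psi$ does not depend on $v$. Hence it is independent of the representation of $f$.

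\begin{definition}
A function $u\in\frH^\ell_{p,\theta}(\Sigma)$ has \emph{zero inflow} if
\begin{equation}\label{inflow}
Y(I_\Sigma u)=I_\Sigma Yu\quad\text{in }\Omega_+.
\end{equation}
The space of such functions is denoted by $\Hz^\ell_{p,\theta}$.
\end{definition}

This is the usual weak form of the boundary condition in \eqref{eq}: integration by parts produces no term on the incoming boundary. We call $(p,\theta)$ \emph{admissible} if \eqref{range} holds. Equivalently,
\begin{equation}\label{beta}
\beta(p,\theta):=2-\frac{\theta+4}{p}\in\Big(-\frac52,\frac12\Big).
\end{equation}

\begin{lemma}\label{geom}
(i) Let $0<s\le h(v_0)$ and $e=(s/h(v_0))^{2\alpha-1}$. Put $n=\nabla\psi(x_0)$, $\bar\psi=\psi(x_0)+n\cdot(x-x_0)$ and $\bar\nu=n\cdot v$. Then
$$
|\psi-\bar\psi|\le Nes^3,\qquad|\nu-\bar\nu|\le Nes\qquad\text{on }Q_s(z_0).
$$
(ii) If $z_0\in\Omega$ and $0<\ep\le1$, then $|\rho/\rho(z_0)-1|+|h/h(v_0)-1|\le N\ep^{2/3}$ on $Q_{\ep\rho(z_0)}(z_0)$.
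\end{lemma}

\begin{proof}
(i) There is nothing to prove in case (H). In case (D), $|x-x_0|\le2s^2\langle v_0\rangle$ on $Q_s(z_0)$. The two differences are at most $K_0|x-x_0|^{1+\alpha}$ and $K_0|v||x-x_0|^\alpha$, and $e=s^{2\alpha-1}\langle v_0\rangle^{1+\alpha}$.

(ii) Take $s=\ep\rho(z_0)\le\ep r(z_0)$. By (i),
$$
|\psi-\psi(x_0)|\le s^2|\nu(z_0)|+Ns^3\le N\ep^2r(z_0)^3,\qquad|\nu-\nu(z_0)|\le N\ep r(z_0).
$$
Hence $|r/r(z_0)-1|\le N\ep^{2/3}$. Also $|h/h(v_0)-1|\le Ns\le N\ep$.
\end{proof}

Part (ii) of the next lemma is the kinetic version of Lemma 5.6 of \cite{KL}. We write $[\eta]=\rho|D\eta|+\rho^2|D^2\eta|+\rho^2|Y\eta|$.

\begin{lemma}\label{part}
For all small $\ep>0$ the following holds, with $N$ independent of $\ep$.

(i) There are $z_k\in\Omega$ such that, with $s_k=\ep\rho(z_k)$, the cylinders $Q_{s_k}(z_k)$ cover $\Omega$ and no point lies in more than $N$ of the $Q_{3s_k}(z_k)$. There are nonnegative $\zeta_k\in C_0^\infty(Q_{2s_k}(z_k))$ with $\sum\zeta_k=1$ on $\Omega$, and $\tilde\zeta_k\in C_0^\infty(Q_{3s_k}(z_k))$ equal to $1$ on $Q_{2s_k}(z_k)$. Both satisfy $|\zeta|+s_k|D\zeta|+s_k^2(|D^2\zeta|+|Y\zeta|)\le N$.

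(ii) There are nonnegative $\eta_k\in C_0^\infty(\Omega)$ with $\sum\eta_k=1$ on $\Omega$ and $[\eta_k]\le N\ep$, such that no point lies in more than $N$ of their supports. Moreover, there are $\kappa=\kappa(\ep)>0$ and numbers $\hat s_k$ such that
$$
\supp\eta_k\subset Q_{\hat s_k}(z_0)\cap\{\kappa\hat s_k\le\rho\le\hat s_k\}\quad\text{for every }z_0\in\supp\eta_k.
$$
\end{lemma}

\begin{proof}
(i) Choose a maximal disjoint family of cylinders $Q_{\ep\rho(z)/8}(z)$, $z\in\Omega$. By Lemma \ref{geom}(ii), intersecting cylinders have comparable radii. Maximality gives the covering, and comparison of volumes bounds the overlap. The cutoffs are translates and dilates of fixed functions, the $\zeta_k$ being divided by their sum.

(ii) Use (i) with one fixed value of $\ep$ to define $\rho^*=\sum\rho(z_k)\zeta_k$. Then $\rho^*\sim\rho$ and $[\rho^*]\le N\rho$. Take a nonnegative $\xi\in C_0^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\xi(\cdot-m)=1$. For each $m$, construct as in (i) a partition of unity $\{\xi_{mj}\}_j$ of $\bR^{1+2d}$ subordinate to cylinders of the constant radius $\sigma_m=\ep^{-1}\exp((m+1)/\ep)$. The required functions are $\xi(\ep\ln\rho^*-m)\xi_{mj}$. On their supports
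$$
N^{-1}\ep\exp(-2/\ep)\,\sigma_m\le\rho\le N\ep\sigma_m.
$$
This gives the bound on the derivatives, and the last assertion with $\hat s_k=N\sigma_m$.
\end{proof}

Next we recall the whole space theory. Let $S^\ell_p$ be the set of $u$ with $D^ju\in L_p(\bR^{1+2d})$ for $j\le\ell$ and $Yu=\dv F+g$ for some $F,g\in L_p$. The following is the unweighted case of the main theorems of \cite{DY1} ($\ell=2$) and \cite{DY2} ($\ell=1$). The dependence on $R_0$ follows by scaling.

\begin{theorem}[\cite{DY1,DY2}]\label{DY}
There are $\gamma_0,\lambda_0,N>0$, depending only on $d,p,K$, with the following property. Let Assumption \ref{coef}$(\gamma_0)$ hold and let $\omega>0$, $\omega^2\ge\lambda_0R_0^{-2}$. Then for $F,g\in L_p$ the equation $P^0u+\omega^2u=\dv F+g$ has a unique solution $u\in S^\ell_p$, and
$$
\sum_{j\le\ell}\omega^{\ell-j}\|D^ju\|_{L_p}\le N\big(\|F\|_{L_p}+\omega^{\ell-2}\|g\|_{L_p}\big).
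$$
\end{theorem}

Let $\bar a$ be a constant symmetric matrix with eigenvalues in $[K^{-1},K]$, and let $\bar P=Y-\bar a^{ij}D_{ij}$. Kolmogorov's fundamental solution of $\bar P$ is $\Gamma=I_{t>0}t^{-2d}\Gamma_1(t^{-3/2}x,t^{-1/2}v)$, where $\Gamma_1$ is a nondegenerate Gaussian. Let $R_s=(\bar P+s^{-2})^{-1}$ be the operator with kernel $\exp(-(t-t')/s^2)\Gamma(z'^{-1}\circ z)$.

\begin{lemma}\label{kernel}
Let $1\le q\le q'\le\infty$ and $1/q-1/q'<1/(4d+2)$. Put $u=R_s(\dv F+g)$ and $H=s^{-1}|F|+|g|$. Then
$$
s^{-2}\|u\|_{L_{q'}}\le N(d,K,q,q')\,s^{-(4d+2)(1/q-1/q')}\|H\|_{L_q}.
$$
If $F=0$, then $s^{-1}\|Du\|_{L_{q'}}$ has the same bound. Finally, suppose that $\supp H\subset Q_s(z_0)$, and that $z\in Q_{2s}(z_0)$ lies in no $Q_{\sigma s}(z')$ with $z'\in\supp H$. Then $s^{-1}|Du(z)|\le N(d,K,\sigma)\fint_{Q_s(z_0)}H$.
\end{lemma}

\begin{proof}
Scale to $s=1$. The operators $R_1$, $DR_1$ and $R_1\dv$ are group convolutions with $\exp(-t)$ times $\Gamma$, $D\Gamma$ and $(D+t\nabla_x)\Gamma$. These kernels belong to $L_m$ for $1\le m<(4d+2)/(4d+1)$, so Young's inequality applies. The last assertion holds because $\Gamma$ is smooth away from the origin.
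\end{proof}

\begin{remark}\label{consistent}
If Theorem \ref{DY} applies for two exponents and $F,g$ belong to both Lebesgue spaces, then the two solutions coincide. For $a^{ij}=\delta^{ij}$ both are given by $R_{1/\omega}$. The general case follows by the method of continuity in the intersection of the two spaces.
\end{remark}

\section{Local estimates and equations with a large potential}\label{s3}

In this section $\theta$ is any real number. For $\Lambda\ge1$ and $\lambda\ge0$ put
$$
W=\Lambda\rho^{-2}+\lambda h^{-2}.
$$

\begin{lemma}\label{damped}
There is $\Lambda_0$, depending only on the same parameters as $N$, with the following property. If Assumption \ref{coef}$(\gamma_0)$ holds, $\Lambda\ge\Lambda_0$ and $\lambda\ge\lambda_0R_0^{-2}$, then $P+W:\frH^\ell_{p,\theta}(\Omega)\to\bF^\ell_{p,\theta}(\Omega)$ is an isomorphism, and
\begin{equation}\label{dampedest}
\|\cN u\|_{p,\theta}+\lambda^{1/2}\|(h\rho)^{-1}u\|_{p,\theta}\le N\|(P+W)u\|_{\bF^\ell_{p,\theta}}.
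\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=W^{1/2}$, so that $1\le\rho\omega\le(\Lambda+\lambda)^{1/2}$. Set
$$
|u|_*=\sum_{j\le\ell}\|\rho^{\ell-2}\omega^{\ell-j}D^ju\|_{p,\theta},\qquad
|f|^*=\inf_{f=\dv F+g}\big(\|\rho^{-1}F\|_{p,\theta}+\|(\rho\omega)^{\ell-2}g\|_{p,\theta}\big).
$$
The left side of \eqref{dampedest} is at most $2|u|_*$. The norm $|f|^*$ is equivalent to $\|f\|_{\bF^\ell_{p,\theta}}$ and does not exceed it.

Take the partition of Lemma \ref{part}(i), let $\omega_k=\omega(z_k)$, and assume $\ep^2\Lambda\ge1$. On $Q_{3s_k}(z_k)$ we have
$$
|W-\omega_k^2|\le N\ep^{2/3}\omega_k^2,\qquad 1\le s_k^{-1}\le(\ep^2\Lambda)^{-1/2}\omega_k.
$$
Put $\vartheta=\ep^{2/3}+(\ep^2\Lambda)^{-1/2}$. If $(P+W)u=f$, then
$$
(P^0+\omega_k^2)(\zeta_ku)=\zeta_kf+\big(P^0(\zeta_ku)-\zeta_kP^0u\big)+\zeta_k\big((\omega_k^2-W-c)u-b\cdot Du\big).
$$
By \eqref{comm}, the last two terms have the form $\dv F'+g'$, where $F',g'$ are supported in $Q_{3s_k}(z_k)$ and
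\begin{equation}\label{error}
|F'|+\omega_k^{\ell-2}|g'|\le N\vartheta\sum_{j\le1}\omega_k^{\ell-j}|D^ju|.
\end{equation}
Apply Theorem \ref{DY}, multiply by $\rho(z_k)^{\ell-2+\theta/p}$, and sum the $p$th powers. This gives $|u|_*\le N|f|^*+N\vartheta|u|_*$.

Next, given $f$, let $u_k\in S_p^\ell$ solve $(P^0+\omega_k^2)u_k=\zeta_kf$, and put $Tf=\sum\tilde\zeta_ku_k$. The same summation gives $|Tf|_*\le N|f|^*$. The difference $(P+W)Tf-f$ is a sum of terms satisfying \eqref{error} with $u_k$ in place of $u$. Hence $|(P+W)Tf-f|^*\le N\vartheta|f|^*$, and in particular $Tf\in\frH^\ell_{p,\theta}(\Omega)$.

Choose $\ep$ and then $\Lambda_0$ so that $N\vartheta\le1/2$ in both inequalities. The first gives \eqref{dampedest}, and the second gives surjectivity.
\end{proof}

The next lemma concerns sets that the flow of $Y$ in $\Omega$ can leave but not enter. No boundary condition is needed on such sets.

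\begin{lemma}\label{causal}
Let $E$ be $\Omega_{\rm in}$, $\Omega_+$ or $\Omega\cap\{t<T\}$, and let $\Lambda\ge\Lambda_0$, with $\Lambda_0$ increased if necessary. If $\rho^{-2}u\in L_{p,\theta}(E)$ and $(Y-\Delta+W)u=0$ in $E$, then $u=0$ in $E$.
\end{lemma}

\begin{proof}
Mollification and the convexity of $|\cdot|^p$ give
\begin{equation}\label{kato}
(Y-\Delta)|u|^p+pW|u|^p\le0\quad\text{in }E.
\end{equation}
In the three cases define, respectively,
\begin{equation}\label{chi}
\chi_\ep=I_{\nu>0}\,\chi(-\psi/\ep),\qquad \chi_\ep=1-I_{\nu<0}\big(1-\chi(\psi/\ep)\big),\qquad\chi_\ep=\chi((T-t)/\ep).
\end{equation}
Let $0\le\zeta\in C_0^\infty(\Omega)$. For small $\ep$, $\nu$ does not vanish on $\supp\zeta\cap\{\psi\le2\ep\}$. Therefore $\chi_\ep$ is $C^1$ near $\supp\zeta$, and there $D\chi_\ep=0$. Since $Y\psi=\nu$, we also have $Y\chi_\ep\le0$. The function $\zeta\chi_\ep$ has compact support in $E$, and $\chi_\ep\to I_E$ on $\Omega$. Testing \eqref{kato} with $\zeta\chi_\ep$ and letting $\ep\to0$, we get
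$$
\int_E|u|^p\big(p\Lambda\rho^{-2}\zeta-Y\zeta-\Delta\zeta\big)\,dz\le0.
$$
Take $\zeta=\rho(z_k)^{\theta-2p+2}\zeta_k$, with a fixed partition from Lemma \ref{part}(i), and sum over $k$. The result is $(N^{-1}\Lambda-N)\int_E|u|^p\rho^{\theta-2p}dz\le0$.
\end{proof}

The following interior estimate is of a standard kind and is used only in Section \ref{s7}.

\begin{lemma}\label{gain}
Let $a$ be VMO, $s\le1$, $1<q<q'<\infty$ and $1/q-1/q'<1/(4d+2)$. Suppose that $U:=\sum_{j\le\ell}s^{j-2}|D^ju|\in L_q(Q_{2s}(z_0))$ and that in this cylinder
$$
P^0u=\dv F+g+g_0,\qquad|g_0|\le M(s^{-2}|u|+s^{-1}|Du|).
$$
Then, with $N=N(d,K,q,q',M,a)$,
$$
\Big(\fint_{Q_s(z_0)}U^{q'}\Big)^{1/q'}\le N\Big(\fint_{Q_{2s}(z_0)}(s^{-1}|F|+|g|)^{q'}\Big)^{1/q'}+N\Big(\fint_{Q_{2s}(z_0)}U^q\Big)^{1/q}.
$$
\end{lemma}

\begin{proof}
Translate and scale to $z_0=0$, $s=1$. We use Lemma \ref{kernel} with $\bar a$ equal to the identity matrix $\mathrm{Id}$. For $\zeta\in C_0^\infty(Q_2(0))$ we have $\zeta u=R_1(Y-\Delta+1)(\zeta u)$. This bounds $u$ locally in $L_{q'}$, and also $Du$ if $\ell=2$.

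Fix $\omega$ so large that Theorem \ref{DY} applies for $q$ and $q'$, and take $\zeta=1$ on $Q_1(0)$. By \eqref{comm},
$$
(P^0+\omega^2)(\zeta u)=\dv F'+g'+g'',
$$
where $F',g'\in L_q\cap L_{q'}$, $g''\in L_q$, and $g''=0$ if $\ell=2$. The function $\hat u=R_{1/\omega}g''$ and its gradient $D\hat u$ belong to $L_q\cap L_{q'}$, and
$$
(P^0+\omega^2)(\zeta u-\hat u)=\dv\big(F'+(a-\mathrm{Id})D\hat u\big)+g'.
$$
Theorem \ref{DY} and Remark \ref{consistent} now give the estimate.
\end{proof}

\section{Weighted estimates for equations with constant coefficients}\label{s4}

Let $L=w\partial_y-\partial_w^2$, acting on functions of $(y,w)\in\bR^2$. A function has degree $\beta$ if $\phi(s^3y,sw)=s^\beta\phi(y,w)$ for $s>0$. The homogeneous solutions of $L\phi=0$ are classical (see \cite{GJW,HJV}). We need them on the whole interval in \eqref{beta}.

\begin{lemma}\label{homog}
For $-5/2<\beta\le1/2$ there is a nonzero solution $\phi_\beta$ of $L\phi=0$ that has degree $\beta$ and is smooth on $\{y\ge0\}\setminus\{0\}$. If $\beta<1/2$, it is strictly positive on this set. The function $\phi_{1/2}$ vanishes to infinite order on $\{y=0,\ w>0\}$.
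\end{lemma}

\begin{proof}
For $\sigma=wy^{-1/3}$ we have
\begin{equation}\label{ode}
L\big(y^{\beta/3}X(\sigma)\big)=-y^{(\beta-2)/3}\Big(X''+\frac{\sigma^2}3X'-\frac{\beta\sigma}3X\Big).
\end{equation}
Put $\mu=-\beta/3$ and $\xi=-\sigma^3/9$. In the variable $\xi$, the equation for $X$ is Kummer's equation with parameters $(\mu,2/3)$. In this proof $\Gamma$ is Euler's function and $M$ is Kummer's function. With the real cube root, let
$$
X_\beta=\frac{\Gamma(1/3)}{\Gamma(\mu+1/3)}M\big(\mu,\tfrac23,\xi\big)+\frac{\Gamma(-1/3)}{\Gamma(\mu)}\,\xi^{1/3}M\big(\mu+\tfrac13,\tfrac43,\xi\big).
$$
This is an entire function of $\sigma$. It depends continuously on $\beta$, and $X_0\equiv1$. For $\xi>0$ it equals Tricomi's function $U(\mu,2/3,\xi)$, by \cite[13.2.42]{NIST}.

We use the asymptotic expansions of \cite[\S13.7]{NIST}. As $\xi\to+\infty$, $U(A,B,\xi)$ has the expansion
$$
|\xi|^{-A}\sum_{k\ge0}\frac{(A)_k(A-B+1)_k}{k!}(-\xi)^{-k}.
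$$
As $\xi\to-\infty$, $M(A,B,\xi)$ has the same expansion multiplied by $\Gamma(B)/\Gamma(B-A)$. These expansions are locally uniform in $A$ and may be differentiated in $\xi$. Consequently, as $\sigma\to\pm\infty$, $X_\beta$ has the expansion
$$
C_\pm|\xi|^{-\mu}\sum_{k\ge0}\frac{(\mu)_k(\mu+1/3)_k}{k!}(-\xi)^{-k}.
$$
Here $C_-=1$ and, by the reflection formula,
$$
C_+=\frac2{\sqrt3}\big(\sin\pi(\mu+\tfrac13)+\sin\pi\mu\big)=2\sin\pi(\mu+\tfrac16).
$$
Since $-1/\xi=9y/w^3$, the function $\phi_\beta=y^{\beta/3}X_\beta$ is smooth up to $\{y=0,\ w\ne0\}$. For $\beta=1/2$ we have $C_+=0$, which gives the last assertion.

For $-5/2<\beta<1/2$ we have $C_+>0$. Hence the set of $\beta$ in this interval with $X_\beta>0$ on $\bR$ is open. It is also relatively closed, because a nonzero solution of a regular second-order linear equation has no double zero. It contains $0$, so it is the whole interval.
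\end{proof}

\begin{lemma}\label{barrier}
Let $-5/2<\beta<1/2$ and $\varrho=y_+^{1/3}+|w|$. On $\{\varrho>0\}$ there is a locally Lipschitz function $\Phi_\beta\sim\varrho^\beta$, smooth in $w$ and with $\partial_w^2\Phi_\beta$ locally bounded, such that
$$
L\Phi_\beta\ge N^{-1}\varrho^{-2}\Phi_\beta\quad\text{for }y>0,\qquad L\Phi_\beta\ge-9\varrho^{-2}\Phi_\beta\quad\text{for }y<0.
$$
The constants depend only on $\beta$.
\end{lemma}

\begin{proof}
Put
$$
J=X_\beta^2\exp(\sigma^3/9),\qquad k(\sigma)=\frac1{J(\sigma)}\int_{-\infty}^\sigma\frac{J(\tau)}{1+\tau^2}\,d\tau,\qquad B(\sigma)=1+\int_\sigma^\infty k(\tau)\,d\tau.
$$
Since $J'/J=\sigma^2/3+O(1/|\sigma|)$, l'H\^opital's rule gives $\sigma^4k(\sigma)\to3$ as $\sigma\to\pm\infty$. Thus $1\le B\le N$. For $y>0$ let $\Phi_\beta=\phi_\beta B(\sigma)$. By \eqref{ode},
$$
L\Phi_\beta=-y^{(\beta-2)/3}X_\beta\,\frac{(JB')'}J=\frac{\phi_\beta}{y^{2/3}+w^2}.
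$$
The decay of $k$ gives $|\partial_yB(\sigma)|\le N\varrho^{-3}$ and $|\partial_wB(\sigma)|\le N\varrho^{-1}$. So the first derivatives of $\Phi_\beta$ are locally bounded up to $\{y=0,\ w\ne0\}$. By the equation, so is $\partial_w^2\Phi_\beta$.

For $y\le0$ let $\Phi_\beta(y,w)=\Phi_\beta(0+,w)$. On each half line $\pm w>0$ this is a positive multiple of $|w|^\beta$. Hence $L\Phi_\beta=-\beta(\beta-1)w^{-2}\Phi_\beta$ for $y<0$, and $\beta(\beta-1)<9$.
\end{proof}

Now let $\bar\psi(x)$ be an affine function whose gradient $n$ satisfies $1/K_0\le|n|\le K_0$. Put $\bar\nu=n\cdot v$, $\bar\rho=\bar\psi_+^{1/3}+|\bar\nu|$ and $\Lambda_1=10KK_0^2$.

\begin{theorem}\label{model}
Let $(p,\theta)$ be admissible, and let $u\in L_p$ have compact support in $\{\bar\rho>0\}$. Suppose that $(\bar P+V)u=g\in L_p$, where on $\supp u$ the function $V$ is bounded and $V\ge\Lambda_1\bar\rho^{-2}I_{\bar\psi<0}$. Then
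$$
\int|\bar\rho^{-2}u|^p\bar\rho^{\,\theta}dz\le N\int|g|^p\bar\rho^{\,\theta}dz,
$$
with $N$ independent of $V$ and of the support of $u$.
\end{theorem}

\begin{proof}
Set $V=\Lambda_1\bar\rho^{-2}$ off $\supp u$. By mollification we may assume that $u$ is smooth. Let $\beta=\beta(p,\theta)$ and $A=\bar a^{ij}n^in^j$. The number $-2-\beta$ also lies in $(-5/2,1/2)$. Define
$$
\Phi=\Phi_\beta(A\bar\psi,\bar\nu),\qquad\Psi=\Phi_{-2-\beta}(A\bar\psi,-\bar\nu).
$$
Then $\bar P\Phi=A\,L\Phi_\beta$ and $\bar P^*\Psi=A\,L\Phi_{-2-\beta}$, where $\bar P^*=-Y-\bar a^{ij}D_{ij}$. By Lemma \ref{barrier} and the choice of $\Lambda_1$,
$$
(\bar P+V)\Phi\ge0,\qquad(\bar P^*+V)\Psi\ge N^{-1}\bar\rho^{-2}\Psi.
$$
Let $H(\tau)=(\tau^2+\ep)^{p/2}-\ep^{p/2}$ and $m=u/\Phi$. Since $H''\ge0$ and $H(\tau)\le\tau H'(\tau)$, almost everywhere we have
$$
(\bar P+V)\big(\Phi H(m)\big)=H'(m)g+\big(H(m)-mH'(m)\big)(\bar P+V)\Phi-\Phi H''(m)\bar a^{ij}m_{v^i}m_{v^j}\le H'(m)g.
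$$
Multiply by $\Psi$, integrate by parts and let $\ep\to0$. This gives
$$
\int|u|^p\bar\rho^{-2}\Phi^{1-p}\Psi\,dz\le N\int|u|^{p-1}|g|\,\Phi^{1-p}\Psi\,dz.
$$
Here $\Phi^{1-p}\Psi\sim\bar\rho^{-\beta p-2}=\bar\rho^{\,\theta-2p+2}$, so H\"older's inequality finishes the proof.
\end{proof}

\section{A priori estimate for BMO coefficients and curved boundaries}\label{s5}

Let $(p,\theta)$ be admissible. From now on $\Lambda=\max\{\Lambda_0,4\Lambda_1\}$. We remove the singular potential from $\Sigma$ through the family
$$
V_\tau=W-(1-\tau)\Lambda\rho^{-2}I_\Sigma,\qquad0\le\tau\le1.
$$
Thus $V_1=W$, while $V_0=\lambda h^{-2}$ on $\Sigma$.

\begin{theorem}\label{apriori}
There are $\gamma>0$, depending only on $d,p,\theta,K,K_0,\alpha$, and $\lambda_1$, depending also on $R_0$, with the following property. If Assumption \ref{coef}$(\gamma)$ holds, $\lambda\ge\lambda_1$ and $0\le\tau\le1$, then
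$$
\|\cN u\|_{p,\theta}\le N\|(P+V_\tau)u\|_{\bF^\ell_{p,\theta}}\qquad\text{for all }u\in\frH^\ell_{p,\theta}(\Omega).
$$
\end{theorem}

\begin{proof}
We shall choose a small $\ep$, then $\gamma\le\gamma_0$, and then $\lambda_1\ge\lambda_0R_0^{-2}$. Constants $N_\ep$ may depend on $\ep$, but not on $\gamma$, $\lambda$ or $R_0$.

Let $f=(P+V_\tau)u$ and $u_1=(P+W)^{-1}f$. Then $(P+V_\tau)(u-u_1)=(1-\tau)\Lambda\rho^{-2}I_\Sigma u_1$. By Lemma \ref{damped}, it is therefore enough to prove $\|\cN u\|_{p,\theta}\le N\|g\|_{p,\theta}$ when $(P+V_\tau)u=g\in L_{p,\theta}(\Omega)$. Put
$$
S=\Sigma\cap\{\rho\le h/(\ep\sqrt\lambda)\}.
$$

\textbf{Step 1} (geometry of a box). Let $\eta=\eta_k$ be a function from Lemma \ref{part}(ii) whose support contains a point $z_0\in S$, and write $s=\hat s_k$. Then
\begin{equation}\label{small}
s\le s/h(v_0)\le(\kappa\ep\sqrt\lambda)^{-1}.
\end{equation}
So $s$ and $e=(2s/h(v_0))^{2\alpha-1}$ tend to zero as $\lambda\to\infty$, uniformly over these boxes. For large $\lambda$ we have $s\le\min\{\ep,R_0\}$ and $0<\psi(x_0)\le1/K_0$, hence $|\nabla\psi(x_0)|\ge1/K_0$. Take $\bar\psi,\bar\nu$ from Lemma \ref{geom}(i), the corresponding $\bar\rho$, and $\bar a=(a)_{Q_s(z_0)}$.

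Let $\sigma$ be a small fixed multiple of $\kappa$. Take a partition of unity subordinate to cylinders of radius $\sigma s$. Let $\zeta$ be the sum of its members whose supports meet $\bigcup_{z'\in\supp\eta}Q_{\sigma s}(z')$. Then $\zeta=1$ on this union, $\supp\zeta\subset Q_{2s}(z_0)$, and $s|D\zeta|+s^2(|D^2\zeta|+|Y\zeta|)\le N_\ep$. By Lemma \ref{geom}(ii), $\kappa s/2\le\rho\le2s$ on $\supp\zeta$. For large $\lambda$ this forces $\rho=r$ there, and $|r-\bar\rho|\le Ne^{1/3}s$ by Lemma \ref{geom}(i). Using \eqref{small} again, we find that for large $\lambda$
\begin{equation}\label{compare}
\tfrac12\le\rho/\bar\rho\le2,\qquad V_\tau\le N_\ep s^{-2}\qquad\text{on }\supp\zeta.
\end{equation}

The set $Z=Q_{2s}(z_0)\cap\{\bar\psi<0<\psi\}$ lies in the slab $|\bar\psi|\le Nes^3$. For fixed $(t,v)$, the section of $Q_{2s}(z_0)$ is a ball of radius $8s^3$. Hence $|Z|\le Ne|Q_s(z_0)|$. Put $\bar V=V_\tau+\Lambda\rho^{-2}I_Z$. By \eqref{compare} and the choice of $\Lambda$,
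$$
\Lambda_1\bar\rho^{-2}I_{\bar\psi<0}\le\bar V\le N_\ep s^{-2}\qquad\text{on }\supp\zeta.
$$

\textbf{Step 2} (estimate on a box). We have $(\bar P+\bar V)(\eta u)=g_1+\dv F_2+g_2$, where
$$
g_1=\eta(g-b\cdot Du-cu)+u\bar P\eta-2\bar aD\eta\cdot Du
$$
and
$$
\begin{aligned}
&F_2=0,&&g_2=\eta(a^{ij}-\bar a^{ij})u_{v^iv^j}+\Lambda\rho^{-2}I_Z\eta u&&\text{if }\ell=2,\\
&F_2=\eta(a-\bar a)Du,&&g_2=-D\eta\cdot(a-\bar a)Du+\Lambda\rho^{-2}I_Z\eta u&&\text{if }\ell=1.
\end{aligned}
$$
Let $I_\eta$ be the indicator of $\supp\eta$. On this set $[\eta]\le N\ep$ and $\rho\le s\le\ep$. Therefore
$$
|g_1|\le(|g|+N\ep\,\cN u)I_\eta,\qquad H:=s^{-1}|F_2|+|g_2|\le N(|a-\bar a|+I_Z)I_\eta\,\cN u.
$$
Fix $q\in(1,p)$ with $\iota:=1/q-1/p<1/(4d+2)$. H\"older's inequality and the boundedness of $a$ give
$$
\Big(\fint_{Q_s(z_0)}H^q\Big)^{1/q}\le N(\gamma+e)^\iota\Big(\fint_{Q_s(z_0)}(I_\eta\,\cN u)^p\Big)^{1/p}.
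$$
Let $\hat u=R_s(\dv F_2+g_2)$. On $\supp\zeta$, the ratio $\rho/s$ is bounded above and below in terms of $\ep$. Hence Lemma \ref{kernel} yields
\begin{equation}\label{hat}
\big\|s^{-2}|\hat u|I_{\supp\zeta}+|D\zeta||D\hat u|\big\|_{p,\theta}\le N_\ep(\gamma+e)^\iota\|I_\eta\,\cN u\|_{p,\theta}.
\end{equation}
Since $\zeta=1$ near $\supp\eta$,
$$
(\bar P+\bar V)(\eta u-\zeta\hat u)=g_1+(s^{-2}-\bar V)\zeta\hat u-\hat u\bar P\zeta+2\bar aD\zeta\cdot D\hat u.
$$
Apply Theorem \ref{model} to $\eta u-\zeta\hat u$ and use \eqref{compare} and \eqref{hat}. We obtain
$$
\|\rho^{-2}\eta u\|_{p,\theta}\le N\|I_\eta g\|_{p,\theta}+\big(N\ep+N_\ep(\gamma+e)^\iota\big)\|I_\eta\,\cN u\|_{p,\theta}.
$$
The constant $N$ is independent of $\ep$, because the constant in Theorem \ref{model} does not depend on the support. Given $\ep$, we take $\gamma$ small and $\lambda_1$ large so that $N_\ep(\gamma+e)^\iota\le\ep$.

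\textbf{Step 3} (summation). The functions $\eta_k$ whose supports meet $S$ add up to $1$ on $S$ and have bounded overlap. Hence
$$
\|\rho^{-2}uI_S\|_{p,\theta}\le N\|g\|_{p,\theta}+N\ep\|\cN u\|_{p,\theta}.
$$
On $\Sigma\setminus S$ we have $\rho^{-2}\le\ep\lambda^{1/2}(h\rho)^{-1}$. Let $\mathcal J$ be the left side of \eqref{dampedest}, which is finite. Since $(P+W)u=g+(1-\tau)\Lambda\rho^{-2}I_\Sigma u$, Lemma \ref{damped} gives
$$
\mathcal J\le N\|g\|_{p,\theta}+N\|\rho^{-2}uI_\Sigma\|_{p,\theta}\le N\|g\|_{p,\theta}+N\ep\mathcal J.
$$
It remains to choose $\ep$ with $N\ep\le1/2$.
\end{proof}

\section{$L_p$-theory on a half space}\label{s6}

The following theorem holds in both cases of Assumption \ref{dom}. On the half space $h=1$, so it solves \eqref{eq} and proves \eqref{intro}.

\begin{theorem}\label{main}
Let $\ell\in\{1,2\}$, $1<p<\infty$ and $3p/2-4<\theta<9p/2-4$. Let Assumption \ref{coef}$(\gamma)$ hold and let $\lambda\ge\lambda_1$, with $\gamma$ and $\lambda_1$ from Theorem \ref{apriori}. Then for every $f\in\bF^\ell_{p,\theta}(\Sigma)$ the equation
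$$
Pu+\lambda h^{-2}u=f\quad\text{in }\Sigma
$$
has a unique solution $u\in\Hz^\ell_{p,\theta}$. It satisfies $\|\cN u\|_{p,\theta}\le N\|f\|_{\bF^\ell_{p,\theta}}$, and it is the restriction to $\Sigma$ of a solution $\tilde u\in\frH^\ell_{p,\theta}(\Omega)$ of $(P+V_0)\tilde u=I_\Sigma f$. If $f=0$ for $t<T$, then $u=0$ for $t<T$.
\end{theorem}

\begin{proof}
Consider the operators
$$
\cL_\tau=\tau(Y-\Delta)+(1-\tau)P+V_\tau:\ \frH^\ell_{p,\theta}(\Omega)\to\bF^\ell_{p,\theta}(\Omega),\qquad0\le\tau\le1.
$$
Their coefficients satisfy Assumption \ref{coef}$(\gamma)$. Theorem \ref{apriori} bounds $\cN u$, and the equation then bounds $Yu$. So the $\cL_\tau$ are bounded below uniformly in $\tau$. By Lemma \ref{damped}, $\cL_1=Y-\Delta+W$ is invertible. By the method of continuity, so is $\cL_0=P+V_0$.

Let $E$ be one of the sets in Lemma \ref{causal}. Each $\cL_\tau$ acts between the closed subspaces of elements vanishing in $E$. By that lemma, $\cL_1$ maps the first subspace onto the second. The method of continuity on these subspaces gives
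\begin{equation}\label{causality}
\tilde u\in\frH^\ell_{p,\theta}(\Omega),\quad\cL_0\tilde u=0\text{ in }E\quad\Longrightarrow\quad\tilde u=0\text{ in }E.
\end{equation}

\emph{Existence.} Let $\tilde u=\cL_0^{-1}(I_\Sigma f)$ and $u=\tilde u|_\Sigma$. By \eqref{causality}, $\tilde u=0$ in $\Omega_{\rm in}$, so $\tilde u=I_\Sigma u$ in $\Omega_+$. Since $D$ commutes with $I_\Sigma$, the equation for $\tilde u$ gives \eqref{inflow}. The estimate follows from Theorem \ref{apriori}. The last assertion follows from \eqref{causality} with $E=\Omega\cap\{t<T\}$.

\emph{Uniqueness.} Let $u\in\Hz^\ell_{p,\theta}$ solve the homogeneous equation, and put $\tilde u=\cL_1^{-1}(I_\Sigma\cL_1u)$. By \eqref{inflow}, $\cL_1(\tilde u-I_\Sigma u)=0$ in $\Omega_+$. Lemma \ref{causal} shows that $\tilde u=I_\Sigma u$ in $\Omega_+$. Hence $\cL_0\tilde u=0$ in $\Omega_+$, and \eqref{causality} gives $u=0$.
\end{proof}

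\begin{corollary}\label{unweighted}
Let $\cO$ be the half space, let $a$ be VMO, and let $\lambda$ be sufficiently large.

(i) Let $\ell=2$ and $1<p<8/3$. For $f\in L_p(\Sigma)$, problem \eqref{eq} has a unique solution with $u,Du,D^2u,Yu\in L_p(\Sigma)$ and zero inflow. It satisfies \eqref{intro} with $\theta=0$.

(ii) Let $\ell=1$ and $8/7<p<8$. For $F,\rho g\in L_p(\Sigma)$, the equation $Pu+\lambda u=\dv F+g$ has a unique solution in $\Hz^1_{p,p}$, and
$$
\|Du\|_{L_p}+\|\rho^{-1}u\|_{L_p}\le N\big(\|F\|_{L_p}+\|\rho g\|_{L_p}\big).
$$
\end{corollary}

\begin{proof}
Take $\theta=0$ and $\theta=p$ in Theorem \ref{main}. It remains to show that every $u$ in the class described in (i) belongs to $\Hz^2_{p,0}$. Subtract the solution in $\Hz^2_{p,0}$ with the same image under $Y-\Delta+\lambda$. We are reduced to showing that $(Y-\Delta+\lambda)u=0$ implies $u=0$.

Extend $u$ by zero. By mollification, $Y|u|^p=p|u|^{p-2}uYu$ in $\Omega_+$. Test this identity with $\xi(v)\zeta(t/R,x/R)\chi_\ep$. Here $\xi$ and $\zeta$ are compactly supported cutoffs, $\xi$ vanishes near $\{v^1=0\}$, and $\chi_\ep$ is the second function in \eqref{chi}. Note that $Y\xi=0$ and $Y\chi_\ep\le0$. Letting $\ep\to0$, then $R\to\infty$, and then $\xi\uparrow1$, we get $\int_\Sigma|u|^{p-2}uYu\ge0$. Since $\int_\Sigma|u|^{p-2}u\Delta u\le0$, it follows that $\lambda\int_\Sigma|u|^p\le0$.
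\end{proof}

\begin{theorem}\label{sharp}
Let $\cO$ be the half space, let $P=Y-\Delta$, and suppose that \eqref{range} fails. Then for all large $\lambda$ the operator $P+\lambda:\Hz^\ell_{p,\theta}\to\bF^\ell_{p,\theta}(\Sigma)$ is not an isomorphism. Moreover, there is a bounded function $u$ with bounded support and zero inflow such that $Pu$ is bounded, while $D^2u\notin L_{8/3}(\Sigma)$ and $Du\notin L_8(\Sigma)$.
\end{theorem}

\begin{proof}
A nonzero function of degree $\beta$, continuous on $\{y\ge0\}\setminus\{0\}$, is integrable near the origin exactly when $\beta>-4$. Let $\zeta$ be the product of a cutoff in $(x^1,v^1)$ and a cutoff in the remaining variables, both equal to $1$ near the origin. Put
$$
u_1=\zeta\phi_{1/2}(x^1,v^1),\qquad u_2=\zeta\,(\partial_y\phi_{1/2})(x^1,v^1).
$$
By Lemma \ref{homog} both have zero inflow. Since $\phi_{1/2}$ and $\partial_y\phi_{1/2}$ are annihilated by $L$,
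$$
|(P+\lambda)u_1|\le N(\lambda)\rho^{1/2},\qquad|(P+\lambda)u_2|\le N(\lambda)\rho^{-5/2}.
$$
The functions $\partial_w\phi_{1/2}$, $\partial_w^2\phi_{1/2}$ and $\partial_y\phi_{1/2}$ are not identically zero, and their degrees are $-1/2$, $-3/2$ and $-5/2$. So $u_1$ proves the last assertion. Also, $u_1\in\Hz^\ell_{p,\theta}$ exactly when $\theta>3p/2-4$, and $u_2\in\Hz^\ell_{p,\theta}$ exactly when $\theta>9p/2-4$.

Fix the admissible value $\theta'=3p-4$, and let $\lambda$ be so large that Theorem \ref{main} applies to it.

\emph{Case 1: $\theta\le3p/2-4$.} An inverse for $\theta$ would be a restriction of the inverse for $\theta'$. The map $f\mapsto\rho^{-2}u$ would then be bounded on $L_{p,\theta}$ and on $L_{p,\theta'}$. By interpolation of weights it would be bounded on $L_{p,3p/2-4}$. The function $u_1$ contradicts this.

\emph{Case 2: $\theta>9p/2-4$.} We have $(P+\lambda)u_2\in L_{p,\theta'}$ and $u_2\notin\Hz^\ell_{p,\theta'}$. Subtracting the solution in $\Hz^\ell_{p,\theta'}$, we obtain a nonzero element of the kernel in $\Hz^\ell_{p,\theta}$.

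\emph{Case 3: $\theta=9p/2-4$.} Take $\rho^*$ from the proof of Lemma \ref{part}. Multiplication by $(\rho^*)^{-\ep}$ identifies the spaces for $\theta$ with those for $\theta+p\ep$. By \eqref{comm}, conjugation by it changes $P+\lambda$ by an operator of norm $O(\ep)$. Invertibility for $\theta$ would thus contradict Case 2.
\end{proof}

\section{$L_p$-theory on bounded $C^{1,\alpha}$ domains}\label{s7}

In case (D), Theorem \ref{main} contains the potential $\lambda h^{-2}$, which grows with $|v|$. It is bounded on bounded sets, and so the theorem yields local regularity for the equation without it. Let $G\subset\bR^{1+2d}$ be bounded and open. We say that $u$ has zero inflow in $G$ if \eqref{inflow} holds in $G\cap\Omega_+$.

\begin{theorem}\label{local}
Let $\cO$ be a half space or a bounded $C^{1,\alpha}$ domain with $\alpha>1/2$, and let $a$ be VMO. Let $(p,\theta)$ and $(p_0,\theta_0)$ be admissible. Suppose that $u\in\frH^\ell_{p_0,\theta_0}(G\cap\Sigma)$ has zero inflow in $G$ and that $Pu=f\in\bF^\ell_{p,\theta}(G\cap\Sigma)$. Then for every open $G'\Subset G$ we have $u\in\frH^\ell_{p,\theta}(G'\cap\Sigma)$ and
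$$
\|u\|_{\frH^\ell_{p,\theta}(G'\cap\Sigma)}\le N\Big(\|f\|_{\bF^\ell_{p,\theta}(G\cap\Sigma)}+\|u\|_{\frH^\ell_{p_0,\theta_0}(G\cap\Sigma)}\Big),
$$
where $N$ is independent of $u$ and $f$.
\end{theorem}

\begin{remark}
(i) The pair $(p_0,2p_0)$ is admissible for $p_0>8/5$. Hence the theorem applies to ordinary weak solutions ($\ell=1$ and $u,Du\in L_2$) with square integrable data. It also applies to strong solutions with $u,Du,D^2u,Yu\in L_2$. No weighted information on $u$ is needed.

(ii) Coefficients that are continuous on $\bar G\cap\bar\Sigma$ have a continuous elliptic extension that is constant outside a compact set. This extension is VMO.

(iii) Unlike \cite{KL,DY1,DY2}, we require small oscillation in $t$ as well, because the functions $\Phi,\Psi$ in Theorem \ref{model} depend on $\bar a$. In case (D) we do not obtain estimates uniform in $|v|$ without the potential $\lambda h^{-2}$. We also do not prove that the condition $\alpha>1/2$ is optimal.
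\end{remark}

\begin{proof}[Proof of Theorem \ref{local}]
In this proof we label the spaces by $[q,\beta]$, meaning the exponent $q$ and the weight $\rho^{(2-\beta)q-4}$; see \eqref{beta}. Integrating first in $v$ shows that $\rho^{\ep-4}$ is integrable on $G\cap\Sigma$ for every $\ep>0$. By H\"older's inequality, the spaces $[q,\beta]$ on $G\cap\Sigma$ therefore embed into the spaces $[q_1,\beta_1]$ whenever $q_1\le q$ and $\beta_1<\beta$.

Say that $[q,\beta]$ \emph{holds} if $\zeta u\in\Hz^\ell[q,\beta]$ for all $\zeta\in C_0^\infty(G)$, with a bound of the asserted form. Fix $\beta_*$ with
$$
-5/2<\beta_*<\min\{\beta(p,\theta),\beta(p_0,\theta_0)\}.
$$
Then $[\min\{p,p_0\},\beta_*]$ holds, and $f\in\bF^\ell[q,\beta_*]$ for all $q\in(1,p]$.

\textbf{Step 1} (improving the weight). Suppose that $[q,\beta]$ holds, that $-5/2<\beta\le\beta'<1/2$ with $\beta'\le\beta+1$, and that $f\in\bF^\ell[q,\beta']$. By \eqref{comm},
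$$
(P+\lambda h^{-2})(\zeta u)=\zeta f+\dv F'+g',\qquad\rho^{-1}|F'|+|g'|\le N(\zeta,\lambda)\,\rho\,I_{\supp\zeta}\,\cN u.
$$
So the right-hand side belongs to $\bF^\ell[q,\beta']$. Take $\lambda$ large. Existence in Theorem \ref{main} for $\beta'$ and uniqueness for $\beta$ show that $[q,\beta']$ holds.

\textbf{Step 2} (improving the exponent). Suppose that $[q,\beta_*]$ holds and that $q<q'\le p$. Assume that $\iota=1/q-1/q'$ satisfies
$$
\iota<\frac1{4d+2},\qquad\beta':=\beta_*-(4d-2)\iota>-\frac52.
$$
Let $G_1\Subset G_2\Subset G$, and take $\zeta=1$ on $G_2$. Let $\tilde u\in\frH^\ell[q,\beta_*]$ be the extension of $\zeta u$ to $\Omega$ given by Theorem \ref{main}. It satisfies
$$
P\tilde u+I_{\Omega\setminus\Sigma}W\tilde u=I_\Sigma f\quad\text{in }G_2\cap\Omega.
$$
Take the covering of Lemma \ref{part}(i) with $\ep$ so small that $Q_{2s_k}(z_k)\subset G_2$ whenever $Q_{s_k}(z_k)$ meets $G_1$. Since $W\le(\Lambda+\lambda)\rho^{-2}$, Lemma \ref{gain} applies on these cylinders. Multiply its estimate by $s_k$ raised to the power
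$$
2-\beta'+\frac{4d-2}{q'}=2-\beta_*+\frac{4d-2}q.
$$
The averages then become comparable to the weighted norms for $[q',\beta']$ and $[q,\beta_*]$. Sum the $q'$th powers and use $\ell_q\subset\ell_{q'}$. This bounds $\cN u$ on $G_1\cap\Sigma$ in the space $[q',\beta']$. The equation bounds $Yu$, and condition \eqref{inflow} does not depend on the exponents. So $[q',\beta']$ holds. By Step 1, $[q',\beta_*]$ holds too.

\textbf{Step 3}. The restrictions on $\iota$ do not depend on $q$. Finitely many applications of Step 2 therefore give $[p,\beta_*]$. At most three applications of Step 1 then give $[p,\beta(p,\theta)]$.
\end{proof}

\begin{corollary}
In Theorem \ref{local}, suppose that $f=\dv F+g$ with $F$ and $g$ bounded. Then on $G'\cap\Sigma$:

(i) $Du\in L_p$ for every $p<8$;

(ii) if $\ell=2$, then $D^2u,Yu\in L_p$ for every $p<8/3$;

(iii) $\rho^{\ep-1/2}u$ is bounded for every $\ep>0$.

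\noindent None of the numbers $8$, $8/3$ and $1/2$ can be increased.
\end{corollary}

\begin{proof}
We have $f\in\bF^\ell_{p,\theta}(G\cap\Sigma)$ for every admissible pair. Taking $\theta=p$ and $\theta=0$ gives (i) and (ii).

For (iii), let $p>4d+2$, take $\zeta\in C_0^\infty(G)$ equal to $1$ on $G'$, and let $\tilde u\in\frH^\ell_{p,\theta}(\Omega)$ extend $\zeta u$ as in Theorem \ref{main}. With $\zeta_k$ from Lemma \ref{part}(i), we can write $(Y-\Delta+s_k^{-2})(\zeta_k\tilde u)=\dv F_k+g_k$, where
$$
\big\|s_k^{-1}|F_k|+|g_k|\big\|_{L_p}\le Ns_k^{-\theta/p}\|\tilde u\|_{\frH^\ell_{p,\theta}}.
$$
Lemma \ref{kernel} with $q=p$ and $q'=\infty$ gives
$$
|\tilde u|\le N\rho^{\beta(p,\theta)-(4d-2)/p}\|\tilde u\|_{\frH^\ell_{p,\theta}}.
$$
Now take $p$ large and $\beta(p,\theta)$ close to $1/2$. The last assertion follows from the function $u_1$ in the proof of Theorem \ref{sharp}.
\end{proof}

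\end{document}
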